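# Isotropy of self-similar solutions and exactness of collective coordinate methods for nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the scaling ansatz of the collective coordinate method, with independent widths in different directions, solves a nonlinear Schrödinger equation exactly. The potential may be any time-dependent quadratic polynomial, or a confining polynomial of higher degree. The nonlinearity need only behave like a power at low density. We prove that all widths must change by the same factor, so that the known isotropic similarity transformations give every exact solution of this form. The profile needs no symmetry and may have nodes and vortices. For autonomous equations with any continuous potential and an analytic nonlinearity, we show that a non-propagating solution with a single width can change that width only if the potential is harmonic and the nonlinearity is a multiple of the critical power.

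## 1. Introduction

Optical beams, Bose–Einstein condensates and many other nonlinear waves are modelled by equations of the family

$$
i\partial_t u=-\tfrac12\Delta u+V(x,t)u+g(|u|^2;t)\,u,\qquad x\in\mathbb R^n,\tag{1}
$$

where $V$ and $g$ are real and $g(0;t)=0$. Their dynamics is often estimated by the method of collective coordinates. One freezes a profile and lets only its centre, its width along each axis and a quadratic phase evolve. The profile may be a Gaussian [1], a Thomas–Fermi density [2,3] or, as in recent work, the exact ground state [4].

Pérez-García [5] explained the choice of phase. He showed that radially symmetric self-similar solutions of finite energy have a quadratic phase, and derived an equation for their width. This equation is exact whenever such a solution exists, but [5] does not determine when that happens.

Sufficient conditions are well known. Lens transformations produce solutions with a single scaling parameter if the nonlinearity is critical [3,6,7] or is tuned in time [8–10]. Less is known about necessity. The closest result is that of Rybin et al. [11]. For radial solutions with a pure power in a static isotropic harmonic trap, they obtained the quadratic phase and argued that only the critical power allows a variable width. Packets of constant width for linear equations on the line are studied in [12].

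With several widths a new difficulty appears. An anisotropic dilation does not map equations of the family (1) to one another [13], but this does not prevent a special profile from evolving by such dilations. Gaussians do so when $g=0$ and when $g$ is a logarithm [14]. We know of no earlier result that decides whether such profiles exist for other nonlinearities, even the cubic one.

In this paper we prove that they do not exist in the polynomial potentials described above, for any nonlinearity that is asymptotic to a nonzero positive power at low density. We first extend the phase formula of [5] to nonradial solutions. We then show that a profile cannot solve two essentially different stationary equations. This gives the classification of exact scaling solutions, statement (C) below, which is our main result. Finally we treat the autonomous setting of [5] with an arbitrary potential.

## 2. Formulation of the problem

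Let $V$ and $g$ be continuous, and let $t$ range over an interval containing $0$. By a *profile* we mean a complex function $Q\not\equiv0$ in $C^2(\mathbb R^n)\cap H^1(\mathbb R^n)$ that tends to zero at infinity. We study classical solutions of the form

$$
u(x,t)=A(t)\,Q(y)\,e^{i\phi(x,t)},\qquad y=L(t)^{-1}(x-X(t)).\tag{2}
$$

Here $A>0$, the centre $X$ and the invertible real matrix $L$ are $C^2$. The real phase $\phi$ is $C^1$ in $(x,t)$ and $C^2$ in $x$. By redefining $Q$ we take $A(0)=1$ and $L(0)=I$.

Unless stated otherwise we assume that $B=\dot LL^{-1}$ is symmetric. This includes the usual choice $L=\operatorname{diag}(w_1,\dots,w_n)$.

For a real symmetric matrix $G$ we write $\Delta_G=\sum G_{jk}\partial_j\partial_k$. We use cutoffs $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ on the unit ball.

We also use unique continuation [15, Theorem XIII.63]: if $G>0$ and $f\in H^2_{\rm loc}$ satisfies $|\Delta_Gf|\le M|f|$ with $M$ locally bounded, then $f$ cannot vanish on a nonempty open set unless $f\equiv0$.

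### 2.1. The phase of self-similar solutions without radial symmetry

Suppose, as in [5], that $Q$ is real and that $u(\cdot,t)\in H^1$. With $a=AQ(y)$, Eq. (1) gives

$$
\partial_ta^2+\operatorname{div}(a^2\nabla\phi)=0,\qquad
\tfrac12\Delta a=\big(\partial_t\phi+\tfrac12|\nabla\phi|^2+V+g\big)a .
$$

By the second equation and unique continuation, $a(\cdot,t)\ne0$ on a dense set.

A point with fixed $y$ moves with velocity $B(x-X)+\dot X=\nabla S$, where

$$
S=\tfrac12(x-X)\cdot B(x-X)+\dot X\cdot(x-X).
$$

Hence $\partial_ta^2+\operatorname{div}(a^2\nabla S)=\beta a^2$, with $\beta=\frac{d}{dt}\log(A^2\det L)$. The difference $\theta=\phi-S$ therefore satisfies

$$
\operatorname{div}(a^2\nabla\theta)=-\beta a^2.\tag{3}
$$

We apply the standard cutoff argument for Liouville theorems (cf. [16]). Since $|a\nabla\phi|\le|\nabla u|$ and $\nabla S$ grows at most linearly,

$$
\int a^2|\nabla\theta||\nabla\chi_R|\le\frac CR\|u\|_2\|\nabla u\|_2+C\int_{|x|\ge R}|u|^2\longrightarrow0 .
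$$

Testing (3) with $\chi_R$ gives $\beta=0$. Testing it with $\chi_R\arctan\theta$ then gives $\int a^2|\nabla\theta|^2/(1+\theta^2)=0$. Thus $\theta$ depends only on $t$, and we have the following statement.

**(A)** *Every finite-energy solution (2) with a real profile has the form*

$$
u=(\det L)^{-1/2}\,Q\big(L^{-1}(x-X)\big)\,e^{iS+i\gamma(t)}.\tag{4}
$$

For radial $Q$, $X=0$ and $L=wI$ this is the result of [5].

We call any solution of the form (4) a *scaling solution*. From now on $Q$ may be complex, so that vortices are included. When (4) is substituted in (1), the first-order terms cancel. Thus (4) is a solution if and only if, for every $t$,

$$
-\tfrac12\Delta_{G(t)}Q+P(y,t)Q+g\big(|Q|^2/\det L;t\big)Q=0,\tag{5}
$$

where $G(t)=(L^TL)^{-1}$ and

$$
P(y,t)=V(X+Ly,t)+\tfrac12Ly\cdot\ddot Ly+\ddot X\cdot Ly+\dot\gamma-\tfrac12|\dot X|^2 .
$$

A single profile must therefore solve a whole family of stationary equations. It will be enough to compare two of them.

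### 2.2. Profiles that solve two stationary equations

Let a profile $Q$ satisfy

$$
-\tfrac12\Delta_{G_k}Q+P_k(y)Q+g_k(|Q|^2)Q=0,\qquad k=1,2,\tag{6}
$$

under the following hypotheses:

- The matrices $G_1,G_2$ are positive definite.
- The functions $g_k$ are real and continuous, and $g_k(z)=\kappa_kz^\sigma+o(z^\sigma)$ as $z\to0$, with $\sigma>0$ and $\kappa_1\ne0$.
- The $P_k$ are real polynomials of degree at most $2r$. Either $r=1$, or $r\ge2$ is an integer and $P_1\ge c|y|^{2r}-C$ with $c>0$.

We shall show that the two equations are proportional. By unique continuation, $Q\neq0$ on a dense set.

*Step 1. Momentum balance.* Consider any equation of the form (6), with the index dropped and with $G$ symmetric but possibly indefinite or singular. Define the pressure $p(z)=zg(z)-\int_0^zg$. Since $p(z)=o(z)$, the function $p=p(|Q|^2)$ is integrable.

Put $W=P+g(|Q|^2)$ and $\Gamma=\nabla\bar Q\cdot G\nabla Q$. For any constant vector $\nu$, the equation gives

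$$
\operatorname{div}\operatorname{Re}(\partial_\nu\bar Q\,G\nabla Q)=W\partial_\nu|Q|^2+\tfrac12\partial_\nu\Gamma,\qquad
\tfrac14\Delta_G|Q|^2=W|Q|^2+\tfrac12\Gamma.\tag{7}
$$

Consequently, in the sense of distributions,

$$
\operatorname{div}\operatorname{Re}(\partial_\nu\bar Q\,G\nabla Q)-\tfrac14\partial_\nu\Delta_G|Q|^2+\partial_\nu p+|Q|^2\partial_\nu P=0.\tag{8}
$$

If $\partial_\nu P\equiv0$, we test (8) with $y_j\chi_R$ and let $R\to\infty$. This yields the tensor virial identity

$$
GT\nu+\Pi\nu=0,\qquad T_{jk}=\operatorname{Re}\int\partial_jQ\,\partial_k\bar Q,\qquad\Pi=\int p.\tag{9}
$$

The matrix $T$ is positive definite, because a profile cannot be constant along any direction.

*Step 2. If $r=1$, each $P_k$ is bounded below.* The argument is in the spirit of the classical proofs of absence of positive eigenvalues [17]. Fix $k$ and drop the index. After a linear change of variables, $G=I$ and $P$ is a sum of polynomials in one coordinate each. If $P$ is unbounded below, we may assume after a translation that the summand depending on $s=y_1$ is $U(s)=\omega s$ with $\omega\ne0$, or $U(s)=-\omega s^2/2$ with $\omega>0$.

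Let $\hat y$ denote the other coordinates, and set

$$
m(s)=\int|Q|^2d\hat y,\qquad \tau=\int\big(|\partial_sQ|^2+p\big)d\hat y-\tfrac14m''.
$$

The function $m$ is continuous and integrable. Integrating (8) in $\hat y$ with cutoffs gives $\tau'=-U'm$. So $\tau$ is a $C^1$ function, monotone near $\pm\infty$. Its convolution with any test function is integrable, and therefore $\tau(\pm\infty)=0$.

If $U=\omega s$, this forces $\int m=0$, which is false. If $U=-\omega s^2/2$, we obtain

$$
-\tau(s)=\omega\int_s^\infty s'm(s')\,ds'\ge\omega s\int_s^\infty m .
$$

Also $m''\in L^1_{\rm loc}$, and $(m')^2\le4m\int|\partial_sQ|^2d\hat y$ by the Schwarz inequality.

Fix $\varepsilon>0$ with $2\varepsilon^2<\omega$. Choose $s_0>0$ such that $m(s_0)>0$ and $4|p|\le\varepsilon|Q|^2$ for $s\ge s_0$. For almost every $s\ge s_0$ with $m(s)>0$ we then have

$$
(\log m)''\ge-\varepsilon+\frac{4\omega s}{m(s)}\int_s^\infty m.\tag{10}
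$$

In particular $(\log m)''\ge-\varepsilon$. Hence $m$ stays positive on $[s_0,\infty)$, and $(\log m)'\ge-2\varepsilon s$ for large $s$. It follows that $m(s+h)\ge m(s)e^{-4\varepsilon sh}$ for $0\le h\le s$, so that

$$
\frac{s}{m(s)}\int_s^\infty m\ge\frac1{8\varepsilon}\qquad\text{for large }s.
$$

Now (10) gives $(\log m)''\ge\omega/(2\varepsilon)-\varepsilon>0$ for large $s$. This contradicts the integrability of $m$.

*Step 3. Decay.* If $r\ge2$, put $N=\{0\}$. If $r=1$, let $N$ be the intersection of the kernels of the Hessians of $P_1$ and $P_2$. Let $y'$ be the orthogonal projection of $y$ on $N^\perp$.

For $r=1$, Step 2 shows that $P_1$ and $P_2$ depend only on $y'$, and that $P_1+P_2\ge c|y'|^2-C$. We take the sum of the two equations if $r=1$, and the first equation if $r\geq 2$. In both cases we get $\frac12\Delta_{G_0}Q=W_0Q$, where $G_0>0$ and $W_0\ge c_0|y'|^{2r}$ for $|y'|\ge R_0$, with $c_0,R_0>0$.

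Where $Q\ne0$ we have $\frac12\Delta_{G_0}|Q|\ge W_0|Q|$. For small $c>0$, the function $E=C\exp(-c|y'|^{r+1})$ satisfies $\frac12\Delta_{G_0}E\le c_0|y'|^{2r}E$. Choose $C$ so that $E\ge|Q|$ for $|y'|\le R_0$.

If $|Q|-E$ were positive somewhere, it would attain a positive maximum, because $Q\to0$ at infinity. At that point $|y'|>R_0$ and $\Delta_{G_0}(|Q|-E)>0$, which is impossible. Therefore

$$
|Q(y)|\le C\exp(-c|y'|^{r+1}).\tag{11}
$$

*Step 4. Elimination of the linear terms.* Put $\alpha=\kappa_2/\kappa_1$ and

$$
G_*=G_2-\alpha G_1,\qquad P_*=P_2-\alpha P_1,\qquad g_*=g_2-\alpha g_1=o(z^\sigma).
$$

With $H_1=-\frac12\Delta_{G_1}+P_1$ and $H=-\frac12\Delta_{G_*}+P_*$, Eqs. (6) become

$$
H_1Q=-g_1Q,\qquad HQ=-g_*Q.\tag{12}
$$

In the tail of $Q$ the right-hand sides are much smaller than the individual terms on the left. To detect them we need an exact relation that involves the right-hand sides alone. We obtain it from a standard filtration argument for the Weyl algebra (see [18]).

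Let $\mathcal A$ be the algebra of differential operators whose coefficients are complex polynomials in $y'$. Give each coordinate of $y'$ weight $1$ and each derivative weight $r$. Let $\mathcal A_l$ be the space of operators of weight at most $l$. Then

$$
\mathcal A_k\mathcal A_l\subset\mathcal A_{k+l},\qquad[\mathcal A_k,\mathcal A_l]\subset\mathcal A_{k+l-r-1},\qquad H_1,H\in\mathcal A_{2r}.
$$

In particular, the parts of highest weight multiply as commuting polynomials.

Consider the left ideal $\mathcal J=\mathcal AH_1+\mathcal AH$. The leading parts of its elements span an ideal of polynomials. By Hilbert's basis theorem, this ideal is generated by the leading parts of finitely many $E_i\in\mathcal J$. By induction on the weight, every element of $\mathcal J\cap\mathcal A_l$ is a sum $\sum F_iE_i$ with $F_i\in\mathcal A_l$. Expressing the $E_i$ through $H_1$ and $H$, we find a number $l_0$, independent of $l$, such that

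$$
\mathcal J\cap\mathcal A_l\subset\mathcal A_{l+l_0}H_1+\mathcal A_{l+l_0}H.\tag{13}
$$

The $d$-fold commutator $C_d=[H,[H,\dots,[H,H_1]\dots]]$ has weight at most $2r+d(r-1)$. Expanding it gives $C_d=H^dH_1-D_dH$ with $D_d\in\mathcal A_{2rd}$, so $C_d\in\mathcal J$. Fix $d$ so large that $2r+d(r-1)+l_0<2rd$. Applying (13) to $C_d$, we get

$$
(H^d-F)H_1=DH,\qquad F\in\mathcal A_{2rd-1},\quad D\in\mathcal A_{2rd}.
$$

We apply this identity to $Q$ and use (12). In the sense of distributions,

$$
(H^d-F)(g_1Q)=D(g_*Q).\tag{14}
$$

*Step 5. The tail of the profile.* Let $e\in N^\perp$ be a unit vector. We show that $e\cdot G_*e=0$.

For $\lambda\ge1$, the function $|Q(y)|\exp(\lambda e\cdot y)$ tends to zero at infinity, by (11) and because $Q\to0$. Let $y_\lambda$ be a point where it is maximal. Comparison with a fixed point where $Q\ne0$, together with (11), gives $|y_\lambda'|\le C\lambda^{1/r}$.

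At the maximum, $|\nabla Q(y_\lambda)|\ge\lambda|Q(y_\lambda)|$. Since $\nabla Q$ is bounded on each compact set $\{|Q|\ge\delta\}$, the numbers $\varepsilon_\lambda=|Q(y_\lambda)|$ tend to zero as $\lambda\to\infty$. Define

$$
q_\lambda(\zeta)=\frac{Q(y_\lambda+\zeta/\lambda)}{Q(y_\lambda)},\qquad\text{so that}\quad q_\lambda(0)=1,\quad|q_\lambda(\zeta)|\le\exp(-e\cdot\zeta).
$$

Take a sequence $\lambda\to\infty$ along which $\lambda^{-1/r}y_\lambda'$ converges. In the variable $\zeta$ we have $\lambda^{-1}\nabla_y=\nabla_\zeta$, and $\lambda^{-1/r}y'$ tends to a constant in $C^\infty_{\rm loc}$. Thus an operator of $\mathcal A_l$, divided by $\lambda^{l/r}$, converges to an operator with constant coefficients. The limit is zero for operators of $\mathcal A_{l-1}$. In particular, for some real $\mu_1$ and $\mu$,

$$
\lambda^{-2}H_1\to\mathcal H_1=-\tfrac12\Delta_{G_1}+\mu_1,\qquad\lambda^{-2}H\to\mathcal H=-\tfrac12\Delta_{G_*}+\mu .
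$$

By interior estimates for the first equation in (12), a subsequence of $q_\lambda$ converges locally uniformly to a function $q$. It satisfies $\mathcal H_1q=\mathcal Hq=0$. Moreover, locally uniformly in $\zeta$,

$$
\frac{g_1Q}{\varepsilon_\lambda^{2\sigma}Q(y_\lambda)}\to\kappa_1|q|^{2\sigma}q,\qquad\frac{g_*Q}{\varepsilon_\lambda^{2\sigma}Q(y_\lambda)}\to0 .
$$

Divide (14) by $\lambda^{2d}\varepsilon_\lambda^{2\sigma}Q(y_\lambda)$ and pass to the limit. Since $\kappa_1\ne0$, we obtain

$$
\mathcal H^d\big(|q|^{2\sigma}q\big)=0.\tag{15}
$$

Write $q=b\exp(-e\cdot\zeta)$. The function $b$ is continuous, with $|b|\le1$ and $b(0)=1$. The equation $\mathcal H_1q=0$ says that

$$
\big[\tfrac12(\xi+ie)\cdot G_1(\xi+ie)+\mu_1\big]\,\hat b=0 .
$$

Since $G_1>0$, the distribution $\hat b$ has compact support. In the same way, taking the real part of the symbol in $\mathcal Hq=0$, we find

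$$
\xi\cdot G_*\xi+2\mu=e\cdot G_*e\qquad\text{on the support of }\hat b.\tag{16}
$$

Now let $b_1=|b|^{2\sigma}b$, so that $|q|^{2\sigma}q=b_1\exp(-(2\sigma+1)e\cdot\zeta)$. Equation (15) gives

$$
\xi\cdot G_*\xi+2\mu=(2\sigma+1)^2\,e\cdot G_*e\qquad\text{on the support of }\hat b_1.\tag{17}
$$

Suppose that $e\cdot G_*e\ne0$. Then the two supports are disjoint. Since one is compact and the other closed, they lie at a positive distance from each other. Hence the Fourier transform of $\bar b\,b_1=|b|^{2\sigma+2}$ vanishes in a ball around the origin.

Choose a Schwartz function $\psi\ge0$ with $\psi(0)>0$ whose Fourier transform is supported in that ball. Then $\int\psi|b|^{2\sigma+2}=0$, which contradicts $b(0)=1$. We conclude that

$$
e\cdot G_*e=0\qquad\text{for all }e\in N^\perp.\tag{18}
$$

*Step 6. The unconfined directions.* If $N=\{0\}$, then (18) gives $G_2=\alpha G_1$. If $N=\mathbb R^n$, then (9) shows that $G_1$ and $G_2$ are both multiples of $T^{-1}$.

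Suppose now that $0<\dim N<n$, and let $e\in N^\perp$. By polarization of (18), the vector $\nu=G_*e$ lies in $N$. Apply (9) to the second equation in (12), and take the scalar product with $e$. This gives $\nu\cdot T\nu=0$. Hence $G_*$ vanishes on $N^\perp$, and $\Delta_{G_*}$ contains only derivatives along $N$.

For almost every $y'$, the restriction of $Q$ to the slice $y'+N$ is in $H^1$. On that slice it solves $HQ+g_*Q=0$ with the constant potential $P_*(y')$. Let $p_*$ and $\Gamma_*$ be the quantities of Step 1 for this equation. The trace of (9) and the integral of the second identity in (7) give, with all integrals taken over the slice,

$$
\int\Gamma_*+(\dim N)\int p_*=0,\qquad\tfrac12\int\Gamma_*+\int(P_*+g_*)|Q|^2=0 .
$$

Since $Q\to0$ at infinity, it follows that

$$
P_*(y')\int|Q|^2=\int\Big(\tfrac12(\dim N)\,p_*-g_*|Q|^2\Big)=o(1)\int|Q|^2\qquad\text{as }|y'|\to\infty .
$$

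The last integral is positive for an open dense set of $y'$. So the polynomial $P_*$ tends to zero at infinity, and $P_*\equiv0$. Then (9) holds for every $\nu$, and $G_*$ is a multiple of $T^{-1}$. As $G_*$ has a nontrivial kernel, $G_*=0$.

In all three cases $G_2=\alpha'G_1$ for some $\alpha'>0$. Subtracting the equations (6) gives

$$
P_2-\alpha'P_1=-(g_2-\alpha'g_1)(|Q|^2)
$$

on the dense set where $Q\neq0$, hence everywhere. The left side is a polynomial and the right side tends to zero at infinity, so both vanish. We have proved the following.

**(B)** *If a profile solves both equations (6), under the three hypotheses listed there, then for some $\alpha'>0$ we have $G_2=\alpha'G_1$, $P_2=\alpha'P_1$, and $g_2=\alpha'g_1$ on $[0,\max|Q|^2]$.*

### 2.3. Equations for the scaling parameters

We return to Eq. (1) and make two assumptions.

**(H1)** For each $t$, $V(\cdot,t)$ is a polynomial of degree at most $2r$. Either $r=1$, with no sign condition, or $r\ge2$ is an integer and $V(x,0)\ge c|x|^{2r}-C$ with $c>0$.

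**(H2)** There is $\sigma>0$ such that, for each $t$, $g(z;t)=\kappa(t)z^\sigma+o(z^\sigma)$ as $z\to0$. Moreover $\kappa(0)\ne0$.

Apply (B) to Eq. (5) at the times $0$ and $t$. Since $G(0)=I$, we get $L^TL=w^2I$ for some $w(t)>0$. So $L=wO$ with $O$ orthogonal, and $B=(\dot w/w)I+\dot OO^T$. The last term is antisymmetric while $B$ is symmetric, so $O=I$.

The remaining conclusions of (B), with $\alpha'=w^{-2}$, determine the potential and the nonlinearity. Conversely, when they hold, Eq. (5) at time $t$ is $w^{-2}$ times Eq. (5) at time $0$. This proves our main result.

**(C)** *Assume (H1) and (H2). The function (4) solves Eq. (1) if and only if $L(t)=w(t)I$ and there is a time-independent polynomial $P_0$ such that*

$$
g(w^{-n}z;t)=w^{-2}g(z;0)\qquad\text{for }0\le z\le\max|Q|^2,\tag{19}
$$

$$
V(X+wy,t)+\tfrac12w\ddot w|y|^2+w\ddot X\cdot y+\dot\gamma-\tfrac12|\dot X|^2=w^{-2}P_0(y),\tag{20}
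$$

$$
-\tfrac12\Delta Q+P_0Q+g(|Q|^2;0)Q=0.\tag{21}
$$

*By (A), this describes all finite-energy solutions (2) with a real profile.*

The sufficiency of (19)–(21) is the known similarity transformation [8–10]. The new part is their necessity, and in particular the equality of all widths.

For a harmonic trap $V=\frac12x\cdot M(t)x$ with $M$ symmetric, the quadratic part of (20) reads

$$
\ddot w\,I+wM(t)=\frac{K}{w^3},
$$

with a constant matrix $K$. So the traceless part of $M$ must vary as $w^{-4}$.

Consider also the free expansion of a nonlinear stationary state of an anisotropic harmonic trap, the problem treated approximately in [2,4]. If this state were the profile of a scaling solution with $V=0$, statement (B) would force $L=wI$. It would also make the quadratic part of $P(y,t)$, which is then isotropic, a positive multiple of the trap. Thus no choice of widths makes this expansion exact, however $\kappa(t)$ is tuned.

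Suppose next that $g$ does not depend on time and that $w(t)\ne1$ for some $t$. The leading term of (19) gives $\sigma=2/n$. By (19), the function $z^{-2/n}g(z)$ is invariant under $z\mapsto w^{-n}z$, and it tends to $\kappa$ at zero. Iterating towards zero shows that $g(z)=\kappa z^{2/n}$ at all densities attained by $u$. Hence the cubic equation with $n\ne2$, the cubic–quintic equation with both coefficients nonzero, and the saturable equation $g=\kappa z/(1+z)$ have no scaling solution with nonconstant $L$ in any potential satisfying (H1).

Neither assumption can be omitted. Let $g=\kappa\log z$, where $\kappa=0$ gives the linear case, and let $V=\frac12\sum\omega_j(t)^2x_j^2$. Then $Q=\exp(-|y|^2/2)$ satisfies (5) with $X=0$, $L=\operatorname{diag}(w_j)$ and a suitable $\gamma$, provided that

$$
\ddot w_j+\omega_j^2w_j=w_j^{-3}+2\kappa w_j^{-1}.
$$

These widths are independent, so (H2) is needed. The solution $u$ with $\kappa=0$ also solves the cubic equation $g(z)=z$ with the potential $V-|u|^2$. So (H1) cannot be relaxed even to allow a polynomial plus a time-dependent Schwartz function.

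Rotation and shear give no exceptions for profiles with the decay typical of a trap. Let $B$ be arbitrary, let $A=(\det L)^{-1/2}$, and let $\phi$ be any quadratic polynomial in $x$. Assume (H1), (H2) and $|Q|\le C\exp(-c|y|^{r+1})$. Equation (5) then holds with $P=V+\partial_t\phi+\frac12|\nabla\phi|^2$ and the additional term

$$
-i\big(Y\cdot\nabla+\tfrac12\operatorname{div}Y\big)Q,\qquad Y=L^{-1}(\nabla\phi-\dot Ly-\dot X).
$$

The field $Y$ is real and affine, so this operator has weight at most $r+1\le2r$. Steps 4 and 5 apply with $N=\{0\}$. The limit operators now contain a first-order term, which adds the same linear function of $\xi$ to the left sides of (16) and (17). Thus (18) still holds. We conclude that $L=wO$ with $O$ a rotation, and that $\kappa(t)w^{2-n\sigma}$ is constant.

### 2.4. Autonomous equations with arbitrary potentials

The width equation of [5] was derived for time-independent $V$ and $g$, with $X=0$ and $L=wI$. In this setting we can dispense with (H1) and (H2). Let $V$ be any continuous function, and let $g$ be real analytic on $(0,\infty)$. Suppose that a scaling solution exists with $w$ nonconstant, and let $J$ be an open interval of values of $w$.

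By (5), the continuous function $w^2[P(y,t)+g(w^{-n}|Q|^2)]$ equals $\Delta Q/(2Q)$ on a dense set. So it is a function $W(y)$ independent of $t$. Put $\varrho_w(x)=w^{-n}|Q(x/w)|^2$. For each $w\in J$ there are then numbers $a_w,b_w$ such that

$$
V(x)+g(\varrho_w(x))+a_w|x|^2+b_w=w^{-2}W(x/w).\tag{22}
$$

Take $\lambda$ close to $1$ and $w\in J\cap\lambda^{-1}J$. Write (22) at $(\lambda x,\lambda w)$, multiply by $\lambda^2$ and subtract (22). We get

$$
\lambda^2V(\lambda x)-V(x)+F_\lambda(\varrho_w(x))=a'|x|^2+b',\qquad F_\lambda(z)=\lambda^2g(\lambda^{-n}z)-g(z),\tag{23}
$$

where $a'$ and $b'$ depend on $\lambda$ and $w$.

The difference of (23) at two values of $w$ shows that the corresponding difference of $F_\lambda(\varrho_w)$ is a polynomial. It tends to zero at infinity, so $F_\lambda(\varrho_w(x))$ does not depend on $w$. On the other hand, $\max\varrho_w=w^{-n}\max|Q|^2$, so $w\mapsto\varrho_w(x)$ is nonconstant for some $x$. Hence $F_\lambda$ is constant on an interval. By analyticity and $F_\lambda(0)=0$, it vanishes identically. This holds for all $\lambda$ near $1$, and therefore $g(z)=\kappa z^{2/n}$.

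Now fix such a $\lambda<1$. By (23), the function

$$
V_1(x)=V(x)-\frac{a'|x|^2}{\lambda^4-1}-\frac{b'}{\lambda^2-1}
$$

satisfies $V_1(x)=\lambda^{2k}V_1(\lambda^kx)$ for every $k\ge1$. Letting $k\to\infty$ gives $V_1=0$. Finally, the coefficient of $|y|^2$ in $w^2P(y,t)$ must be constant. We obtain the following.

**(D)** *Let $V(x)$ be continuous, and let $g(z)$ be continuous on $[0,\infty)$ and analytic on $(0,\infty)$, with $g(0)=0$. If Eq. (1) has a scaling solution with $X=0$, $L=wI$ and $w$ nonconstant, then there are real constants $\kappa,\Omega,V_0,K$ such that*

$$
g(z)=\kappa z^{2/n},\qquad V(x)=\tfrac12\Omega|x|^2+V_0,\qquad\ddot w+\Omega w=\frac K{w^3}.
$$

So, for analytic $g$, the width equation of [5] describes an exact self-similar solution of variable width only when it reduces to the Ermakov–Pinney equation.

## 3. Conclusions and discussion

We have classified the exact scaling solutions of nonlinear Schrödinger equations in quadratic potentials and confining polynomial traps, in every dimension. They have a single scaling parameter and are similarity transforms of stationary states. The obstruction to independent widths lies in the tail of the profile. There the nonlinear term decays $2\sigma+1$ times faster than the profile, and Eqs. (16) and (17) are incompatible unless the dilation is isotropic. The two rates coincide at $\sigma=0$, which is consistent with the exceptional role of the linear and logarithmic equations.

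It follows that, under (H1) and (H2), the scaling description of quadrupole oscillations or anisotropic expansion cannot be made exact by a better choice of profile. Our proof does not estimate the size of the error, which can be small in practice [4].

Two questions remain open. For complex profiles we have taken the quadratic phase as part of the ansatz, so we do not cover self-similar densities whose vortex flow changes in the moving frame. We have also not treated several independent widths in static potentials that are not polynomials.
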